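# A Short Proof of Brown's Theorem on MASA's

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a separable $C^*$-algebra. L. G. Brown showed that a system of closed projections in $A^{**}$, modeled on the closed subsets of a totally disconnected space, lies in the bidual of a MASA which contains an approximate identity of $A$. We give a short proof of this theorem in its full generality. The projections are treated one at a time. After each step, a compression $y\mapsto uyu+vyv$ moves $A$ into the commutant of the element just chosen and fixes all of the given projections.

AMS subject classification: 46L05.

## 0. Introduction.

This note concerns the main theorem of L. G. Brown's paper [7]. The terminology is recalled in Section 1. The theorem grew out of the following result of Akemann, Anderson, and Pedersen.

**Proposition 0.1** ([5]). *Let $A$ be a separable $C^*$-algebra, and let $\varphi_1,\varphi_2,\dots$ be pure states with mutually orthogonal supports $p_1,p_2,\dots$ in $A^{**}$. If every tail $\sum_{n\ge k}p_n$ is closed, then $A$ has a MASA $B$ such that every $\varphi_n|_B$ has the unique extension property.*

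Earlier results of this kind are due to Aarnes and Kadison [1], for one pure state, and to Akemann [4], for finitely many. Brown [7, Theorem 2.3 and Corollary 2.4] replaced the index set $\mathbb N$ by any second countable, totally disconnected, locally compact Hausdorff space. He also allowed atomic projections in place of minimal ones, and arranged that $B$ contain an approximate identity of $A$. His results are 2.2 and 2.3 below. The later sections of [7], on closed faces, are not considered here.

The only earlier proof we know is Brown's. It embeds the space in the Cantor set and builds a binary tree of positive elements and open projections. The elements commute because any two are orthogonal or nested. A lemma on neighborhoods of closed faces is used to shrink the open projections, at a rate fast enough to compensate for the $2^n$ branches at level $n$.

We obtain commutativity in another way. Let $b$ be a positive contraction, and let $u,v$ be positive elements with $bu=0$ and $bv=v$. Then $b$ commutes with $uyu+vyv$ for *every* $y$. If this compression fixes the given projections, then it also preserves approximations to them, so the next element can simply be taken from its range. The tree, the neighborhood lemma, and the estimate over the branches are thus replaced by one short recursion, Lemma 2.1. No result of [7] is used. Section 3 says which ideas are borrowed.

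## 1. Preliminaries.

For a $C^*$-subalgebra $B$ of $A$, we identify $B^{**}$ with the weak\* closure of $B$ in $A^{**}$. States and positive linear maps are extended normally to biduals without change of notation. We write $z_{\rm at}$ for the supremum of the minimal projections of $A^{**}$. It is central, every pure state takes the value $1$ on it, and its subprojections are called *atomic*. A *MASA* is a maximal abelian $C^*$-subalgebra. For a pure state $\varphi$ of $A$, the restriction $\varphi|_B$ has the *unique extension property* if it is a pure state of $B$ and no other state of $A$ extends it.

A projection $p$ in $A^{**}$ is *closed* if $1-p$ is the limit of an increasing approximate identity of a hereditary $C^*$-subalgebra of $A$. Let $\widetilde A$ be $A$ with a new identity adjoined, even if $A$ is unital, and write $\widetilde A^{**}=A^{**}\oplus\mathbb Cp_\infty$. If $p$ is closed in $A^{**}$, then the same hereditary subalgebra shows that $p+p_\infty$ is closed in $\widetilde A^{**}$. We call $p$ *compact* if $p$ itself is closed in $\widetilde A^{**}$. Finite rank projections are compact [2, Corollary II.8].

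We use three standard facts about a unital $C^*$-algebra $A$.

* *Akemann's Urysohn lemma* [3, Theorem 1.1]. If $q,r$ are orthogonal closed projections, there is $c$ in $A$ with $0\le c\le1$, $cq=0$, and $cr=r$.
* *Dini's theorem*, applied on the state space. A net in $A_+$ which decreases to $0$ in $A^{**}$ tends to $0$ in norm.
* If $A$ is separable and $p$ is closed, there is $e$ in $A$ with $0\le e\le 1$ and range projection $1-p$, namely a strictly positive contraction in the corresponding hereditary subalgebra. Then $(1-e)^k\downarrow p$.

The first lemma is a special case of the theory of universally measurable elements [9, 4.3], but it has a quick direct proof.

**Lemma 1.1.** *Let $A$ be unital, and let $q,q',q'',q_1,q_2,\dots$ be closed projections.*

(i) *If $z_{\rm at}q\le z_{\rm at}q'$, then $q\le q'$.*

(ii) *If $z_{\rm at}q=z_{\rm at}(q'+q'')$, then $q=q'+q''$.*

(iii) *If $z_{\rm at}q_n\downarrow z_{\rm at}q$, then $q_n\downarrow q$.*

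*Proof.* A closed projection, or a sum of two, is the limit of a decreasing net in $A_+$, so it is upper semicontinuous on the state space. Suppose that $y'$ is such a limit, that $y\in A^{**}_+$ is upper semicontinuous, and that $z_{\rm at}y\le z_{\rm at}y'$. For each $a$ in the net, $y-a$ is an upper semicontinuous affine function which is nonpositive at the pure states. Such a function attains its maximum at an extreme point (Bauer's maximum principle, see [6]). Hence $y\le a$, and so $y\le y'$.

This gives (i) and, applied in both directions, (ii). In (iii), part (i) shows that $q_n$ decreases to some $y\ge q$. This $y$ is upper semicontinuous and $z_{\rm at}y=z_{\rm at}q$, so $y\le q$. ∎

The second lemma takes us from $\widetilde A$ back to $A$ (cf. [7, 2.1]).

**Lemma 1.2.** *Let $C$ be a commutative $C^*$-subalgebra of $\widetilde A$ with $1\in C$ and $p_\infty\in C^{**}$. If $B$ is a MASA of $A$ containing $C\cap A$, then $C^{**}\cap A^{**}\subset B^{**}$, and $B$ contains an approximate identity of $A$.*

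*Proof.* Since $C=(C\cap A)+\mathbb C1$, we have $C^{**}\subset B^{**}+\mathbb C1$. As $1\notin A^{**}$, the inclusion follows. In particular $1-p_\infty\in B^{**}$, so an increasing approximate identity $(u_i)$ of $B$ converges to $1-p_\infty$. For $a$ in $A$, Dini's theorem gives $\|(1-u_i)a\|^2\le\|a^*(1-u_i)a\|\to0$. ∎

## 2. Construction of MASA's.

**Lemma 2.1.** *Let $A$ be a separable unital $C^*$-algebra and $p$ a closed projection in $A^{**}$. Let $R$ be a countable commuting set of subprojections of $p$ such that $r$ and $p-r$ are closed for each $r$ in $R$. Then $R\subset C^{**}$ for some commutative $C^*$-subalgebra $C$ of $A$ containing $1$.*

*Proof.* We may assume $p\in R$. List $R$ as $r_1,r_2,\dots$, with each member occurring infinitely often. Choose $e$ in $A$ with $0\le e\le1$ and range projection $1-p$.

Say that $a\in A$ *extends* $r\in R$ if $0\le a\le1$ and $ap=r$, or equivalently if
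$$r\le a\le r+(1-p).\tag{1}$$
In that case $a(p-r)=0$ and $ar=r$, so
$$g(a)p=g(0)(p-r)+g(1)r\qquad\text{for } g\in C([0,1]).\tag{2}$$

Starting from $\Phi_0=\mathrm{id}$, we construct elements $b_n$ of $A$ and positive linear maps $\Phi_n:A\to A$ such that:

(a) $b_n$ extends $r_n$, and $\|eb_ne\|\le 2/n$;

(b) $b_1,\dots,b_n$ commute with each other and with $\Phi_n(A)$;

(c) $\Phi_n(1)\le1$, and $\Phi_n(s)=s$ for all $s$ in $R$.

At step $n$ write $r=r_n$ and $\Phi=\Phi_{n-1}$. By the Urysohn lemma, some $c$ in $A$ extends $r$. The elements $c_k=c(1-e)^kc$ extend $r$ and decrease to $cpc=r$. By (1), (c), and normality, the elements $\Phi(c_k)$ also extend $r$ and decrease to $r$. Since $ere=0$, Dini's theorem gives a $k$ such that $a=\Phi(c_k)$ satisfies $\|eae\|\le1/n$.

Let $f$ be the continuous function which is $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and linear in between. Put
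$$b_n=f(a),\qquad u=(1-3a)_+,\qquad v=(3a-2)_+,$$
$$\Phi_n(y)=u\Phi(y)u+v\Phi(y)v.$$

Condition (a) follows from (2) and the inequality $f(t)\le2t$.

For (b), the earlier $b_j$'s commute with $\Phi(A)$, which contains $a$. They therefore commute with $b_n$, $u$, $v$, and $\Phi_n(A)$. Also $b_nu=0$ and $b_nv=v$, so
$$b_n\Phi_n(y)=v\Phi(y)v=\Phi_n(y)b_n.$$

For (c), we have $\Phi_n(1)\le u^2+v^2\le1$. By (2), $up=p-r$ and $vp=r$. Each $s$ in $R$ lies under $p$ and commutes with $r$, so
$$\Phi_n(s)=usu+vsv=(p-r)s(p-r)+rsr=s.$$

Now let $C=C^*(1,b_1,b_2,\dots)$, which is commutative by (b). Given $r$ in $R$, let $b\in C^{**}$ be a weak\* cluster point of the subsequence $(b_n:r_n=r)$. By (a), $bp=pb=r$ and $ebe=0$. Since $e$ has range projection $1-p$, the last equation gives $(1-p)b(1-p)=0$. Thus $r=b\in C^{**}$. ∎

**Theorem 2.2** (Brown). *Let $A$ be a separable $C^*$-algebra. Let $(p_x)_{x\in X}$ be a family of mutually orthogonal atomic projections in $A^{**}$, indexed by a second countable, totally disconnected, locally compact Hausdorff space $X$. Suppose that for each closed $S\subset X$ there is a closed projection $p_S$, compact when $S$ is compact, with*
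$$z_{\rm at}p_S=\sum_{x\in S}p_x.$$
*Then $A$ has a MASA $B$ which contains an approximate identity of $A$ (that is, hereditarily generates $A$) and satisfies $p_S\in B^{**}$ for all closed $S$.*

*Proof.* Let $\widetilde X=X\cup\{\infty\}$ be the one point compactification, with $\infty$ isolated if $X$ is compact. It is compact, metrizable, and totally disconnected. Hence it has only countably many clopen sets, and each closed set is the intersection of a decreasing sequence of them.

For $S$ closed in $X$, put $p_{S\cup\{\infty\}}=p_S+p_\infty$. Then for every closed $T\subset\widetilde X$, $p_T$ is a closed projection in $\widetilde A^{**}$ with atomic part $\sum_{x\in T}p_x$. By 1.1,
$$p_{T\cup T'}=p_T+p_{T'}\ \text{ if } T\cap T'=\emptyset,\qquad p_{T_n}\downarrow p_T\ \text{ if } T_n\downarrow T.\tag{3}$$
In particular, disjoint sets give orthogonal projections. For clopen $U$ and $V$ it follows that $p_Up_V=p_{U\cap V}$ and $p_{\widetilde X}-p_U=p_{\widetilde X\setminus U}$.

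So 2.1 applies to $\widetilde A$, with $p=p_{\widetilde X}$ and $R=\{p_U:U\text{ clopen}\}$, and yields a commutative algebra $C$. By the second part of (3), $C^{**}$ contains $p_T$ for every closed $T\subset\widetilde X$. Thus it contains $p_\infty=p_{\{\infty\}}$, and also $p_S=p_{S\cup\{\infty\}}-p_\infty$ for every closed $S\subset X$. By 1.2, any MASA of $A$ containing $C\cap A$ has the required properties. ∎

**Corollary 2.3** (Brown). *If in 2.2 each $p_x$ is minimal, and $\varphi_x$ is the pure state with support $p_x$, then every $\varphi_x|_B$ has the unique extension property.*

*Proof.* The compact projections $p_x$ and $p_{\{x\}}$ have the same atomic part, so they are equal by 1.1(i), applied in $\widetilde A$. Hence $p_x\in B^{**}$. For $b$ in $B$ we then have $bp_x=p_xbp_x=\varphi_x(b)p_x$. So $\varphi_x|_B$ is multiplicative, and it is nonzero because $\varphi_x(p_x)=1$. A state $\psi$ of $A$ which agrees with $\varphi_x$ on $B$ agrees with it on $B^{**}$. Then $\psi(p_x)=1$, and so $\psi=\varphi_x$. ∎

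## 3. Relationship with Earlier Work and Concluding Remarks.

**Remark 3.1.** The passage to $\widetilde A$ and $\widetilde X$ is taken from [7]. So is the plan of combining the Urysohn lemma with functional calculus, and of measuring the error by a strictly positive element $e$. The use of such elements to construct MASA's goes back to [1] and [4]. The elements $c(1-e)^kc$ are a variant of a device from [4] which also appears in [7, 2.2]. Cutting down by an element on which a previously chosen one acts as $0$ or $1$ is familiar from lifting problems (see [8]).

What we add is the use of the maps $\Phi_n$. They carry all the commutation requirements and fix $R$, so each step deals with a single projection and needs no common refinement of the earlier ones. Errors are never added together, and any null sequence would serve in place of $1/n$.

**Remark 3.2.** Proposition 0.1, together with the approximate identity, follows directly from 2.1 under its original hypothesis on tails. In $\widetilde A^{**}$ put $r_k=p_\infty+\sum_{n\ge k}p_n$ and $p=r_1$. Each $r_k$ is closed, and each $p-r_k$ is closed because it has finite rank. So all the $r_k$'s lie in some $C^{**}$, and hence so do $p_k=r_k-r_{k+1}$ and $p_\infty=\lim r_k$. Now use 1.2 and the proof of 2.3.

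**Remark 3.3.** The atomic projections enter the proof of 2.2 only through (3). The proof therefore also covers the abstract assignments $S\mapsto p_S$ of [7, Remark 2.5], whose axioms imply (3).
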